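\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Uh}{\mathcal{U}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\eB}{\mathfrak{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{theoremon}{\medskip\noindent{\bf Theorem}\it}{\medskip}
\newenvironment{rem}{\noindent{\bf Remark}}{\medskip}
\newenvironment{proof}{\noindent{\bf Proof}}{\hspace*{\fill}$\Box$\medskip}
\begin{document}
\title{Neighbourhoods of $p$-adic curves and nonlinear parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
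We extend \'etale parallel transport from vector bundles on a $p$-adic curve to neighbourhoods of the curve in an arbitrary smooth ambient space. If the normal bundle has parallel transport, then an \'etale neighbourhood is laminated by solenoidal curves. This applies to every smooth curve of self-intersection zero on a surface over $\oQ_p$. As a consequence, curves with globally generated normal bundle have no obstructions to solenoidal deformation.
\end{abstract}

\section*{Introduction}

The total space of a unitary vector bundle on a compact Riemann surface is filled by flat multivalued sections, and their closures are compact laminations. One may ask whether this picture survives when the zero section is replaced by a curve $X$ with unitary normal bundle in some complex manifold. In general it does not. For curves in surfaces, Ueda \cite{Ue} defined a sequence of obstruction classes. If one of them is nonzero, a punctured neighbourhood of $X$ carries a strictly plurisubharmonic function, and so contains no compact lamination by Riemann surfaces. If all of them vanish, one meets the small divisors found by Arnold \cite{Ar}.

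We show that over $\C_p$ the picture always survives. Its linear case is the parallel transport of Deninger and Werner \cite{DW}. Let $X$ be a connected smooth projective curve over $\oQ_p$, viewed as a rigid space over $\C_p$. Their category $\eB^{\sharp}$ of vector bundles on $X$ contains all line bundles of degree zero, and it is closed under extensions. For $X$ of positive genus it also contains all bundles with strongly semistable reduction of degree zero on a smooth model (\cite{DW}, Theorems 12, 11 and 20).

Now let $X$ be a closed subspace of a smooth rigid space $S$ over $\C_p$. In general no neighbourhood of $X$ retracts onto $X$, so there are no fibres between which to transport. We therefore describe transport by its orbits. A {\it $k$-curve} in a quasicompact rigid space $U$ is a connected smooth proper curve with \'etale locally defined maps to $U$ which agree modulo $p^k$. The {\it leaf} $L(v)$ of a point $v$ consists of the points which can be joined to $v$ by a $k$-curve for every $k$. Precise definitions are given in section 2. A priori $L(v)$ could consist of $v$ alone. Let $B$ denote the closed unit disc.

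\begin{theoremon}
Assume that the normal bundle of $X$ in $S$ lies in $\eB^{\sharp}$ and has rank $r$. Then there are a finite \'etale covering $X'=X_1\cup X_2$ of $X$ with $X_1,X_2$ affinoid, and an \'etale morphism
\[
U=(X_1\times B^r)\cup(X_2\times B^r)\longrightarrow S
\]
extending $X'\to X$, with the following properties.\\
{\bf a} The leaves form a partition of $U(\C_p)$, and $X'$ is one of them.\\
{\bf b} Every leaf meets $X_i\times B^r$ in the image of a map $(q_i,f_i):T_i\to X_i\times B^r$. Here $q_i:T_i\to X_i$ is a pro-finite-\'etale covering and $f_i\in\hat{\Oh}^+(T_i)^r$.\\
{\bf c} Every point of a $k$-curve through $v$ is congruent modulo $p^k$ to a point of $L(v)$.
\end{theoremon}

We call a set as in {\bf b}, and also its image in $S$, a {\it solenoid}. In each chart it is the graph of a multivalued analytic function with a compact set of values at each point.

There is no condition on Ueda classes and no Diophantine condition. For example, blow up the plane in nine very general points of a smooth cubic. No algebraic curve is disjoint from the strict transform of the cubic, yet solenoids pass through all nearby points. The theorem also removes the hypothesis $H^1(X,N)=0$ from Kodaira's stability theorem \cite{Ko}, provided solenoids are allowed. A curve with globally generated normal bundle persists as a solenoid in every small deformation of $S$, whether or not its cohomology class stays algebraic (corollary \ref{deform}).

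The first section contains estimates for functions and coverings on small discs. In the second section we put a neighbourhood of $X$ into normal form and introduce $k$-curves. The third section constructs a solenoid through a given point. In the fourth section we identify it with the leaf, prove the theorem, and compare it with the linear theory.

Here is the idea of the construction. The obstruction to moving $X$ in the normal direction lies in $H^1(X,\Oh)^r$. As in \cite{DW}, it becomes divisible by $p$ on an \'etale covering. Without a retraction, each normal correction also produces a tangential error, which coverings do not kill. We absorb it by deforming the covering curve, which then ceases to be a covering of $X$. This deformation is possible only if the error is smaller than the radius of the discs over which the covering splits. Killing all of $H^1(\Z/p)$ gains a factor $|p|$ in the error, but may cost $|p|^{p/(p-1)}$ in the radius, so the obvious iteration breaks down. We single out a lattice $\Lambda$ of finite index in $H^1(\Z_p)$ for which gain and cost are both $|p|$. The obstruction stays in the span of $\Lambda$ throughout, because the nonlinear terms are divisible by an extra factor $p^2$.

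The closest earlier work concerns linear structure groups. W\"urthen \cite{Wu} recast \cite{DW} as a trivialization of bundles on a pro-finite-\'etale covering. Heuer \cite{He} introduced the universal covering in this context. We use their point of view, which rests on Scholze's comparison theorem \cite{Sch}. For Higgs bundles and principal bundles see \cite{Fa}, \cite{Xu} and \cite{HX}. The alternation of normal and tangential corrections is borrowed from the Kolmogorov--Arnold--Moser method. Over $\C$, formal foliations near curves were constructed in \cite{CLPT}. Over $\overline{\mathbb F}_p$ there are curves of self-intersection zero no multiple of which moves \cite{To}. We do not address Faltings' question whether every semistable bundle of degree zero has parallel transport. For the normal bundle this is a hypothesis here.

\section{Discs in coverings of a curve}

All rigid spaces are over $\C_p$, whose ring of integers is $\eo$. Points are $\C_p$-valued. We regard $\Oh^+/p^k$ as a sheaf on the \'etale site. A section on a smooth space is determined by its values in $\eo/p^k$ at all points. It is divisible by $p^j$ if all its values are.

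We often use the Schwarz lemma: an element of $\Oh^+(B^r)$ maps points congruent modulo $p^j$ to values congruent modulo $p^j$. In particular a unit $w$ on $B$ satisfies $|w/w(0)-1|\le|p|^j$ on the disc of radius $|p|^j$.

\begin{defn}
A {\rm disc system} on a smooth quasicompact curve $Y$ is a partition of its points into affinoid discs $D(y)\cong B$, with $y\in D(y)$, which vary analytically in the following sense. The curve is covered by affinoids $V$ with morphisms $\delta:V\times B^{\circ}\to Y$ such that $\delta(y,0)=y$ and $\delta(y,\cdot)$ maps the open unit disc $B^\circ$ isomorphically onto the residue class of $y$ in $D(y)$.
\end{defn}

Our disc systems will carry an index, say $D_n$. Then $D_{n+j}(y)$ denotes the subdisc of $D_n(y)$ around $y$ of relative radius $|p|^j$. These subdiscs again form a disc system.

\begin{lemma}\label{lift}
Let $D_n$ be a disc system on $Y$, and let $Y'\to Y$ be a finite \'etale covering which splits over every $D_n(y)$. Then the sheets over these discs form a disc system on $Y'$. If $\psi,\psi':\Gamma\to Y$ are morphisms from a smooth curve with $\psi'(\gamma)\in D_{n+1}(\psi(\gamma))$ for all $\gamma$, then moving within the sheets defines an isomorphism $\psi^*Y'\cong\psi'^*Y'$.
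\end{lemma}

\begin{proof}
Let $V'$ be the preimage of $V$ in $Y'$. The covering $\delta^*Y'$ of $V'\times B^{\circ}$ has a tautological section over $V'\times0$, which extends formally in the disc variable $s$. Fix $\lambda<1$ in $|\C_p^*|$, and let $g$ be a function bounded by $1$ on the part of the covering over $|s|\le\lambda$. Along the formal section, $g$ has an expansion $\sum g_\nu s^\nu$ with $g_\nu\in\Oh(V')$. The covering splits on each fibre, so $|g_\nu(y)|\lambda^\nu\le1$ for all $y$. Hence the section converges on $V'\times B^\circ$. This proves the first assertion.

The map $(\mathrm{pr},\delta):V\times B^\circ\to V\times Y$ is \'etale and injective, hence an open immersion. So over $\psi^{-1}(V)$ we have $\psi'=\delta(\psi,s)$ for a function $s$ with $|s|\le|p|$. The section just constructed gives the isomorphism.
\end{proof}

\begin{lemma}\label{annulus}
Let $k\ge3$.\\
{\bf a} A section of $\Oh^+/p^k$ on a closed annulus or a circle $Z$ is congruent modulo $p^{k-2}$ to an element of $\Oh^+(Z)$.\\
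{\bf b} Let $g$ be a section of $\Oh^+/p^k$ on $B$ and let $1\le j\le k-2$. If $y\equiv y'$ modulo $p^j$, then $g(y)\equiv g(y')$ modulo $p^j$.
\end{lemma}

\begin{proof}
{\bf a} This is Tate's argument. Let $w$ be a coordinate on $Z$. Adjoining all $p$-power roots of $w$ gives an affinoid perfectoid covering with group $\Z_p(1)$. Its ring has the orthogonal basis $w^s$, $s\in\Z[1/p]$. By almost acyclicity (\cite{Sch}, Lemma 4.10), the given section is congruent modulo $p^{k-1}$ to a function $\sum c_sw^s$ of norm at most $1$. This function is therefore invariant modulo $p^{k-1}$. For $s\notin\Z$, a generator of $\Z_p(1)$ multiplies $w^s$ by a root of unity $\zeta$ of $p$-power order, and a suitable element of $\Z_p(1)$ multiplies it by a primitive $p$-th root of unity $\zeta_p$. Since $|\zeta_p-1|\ge|p|$, the terms with $s\notin\Z$ vanish modulo $p^{k-2}$.

{\bf b} After a translation both points lie on the unit circle. Apply {\bf a} to the circle, and then the Schwarz lemma to their common residue class.
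\end{proof}

Now let $Y$ be a connected smooth proper curve with a disc system $D_n$. The group
\[
H(Y)=\mathrm{Hom}_{\mathrm{cont}}(\pi_1(Y),\Z_p)
\]
is free of finite rank over $\Z_p$, and every continuous homomorphism $\pi_1(Y)\to\Z/p^k$ lifts to it. We fix an isomorphism $\Z_p\cong\Z_p(1)$.

Let $\chi\in H(Y)$ and $y\in Y$. By Kummer theory, the restriction of $\chi$ modulo $p^k$ to $D_n(y)$ is given by a unit $w_k$ with $w_k(y)=1$. It is unique up to the $p^k$-th power of a unit with value $1$ at $y$. On $D_{n+1}(y)$ the logarithm of any such unit lies in $p\Oh^+$. Hence the limit
\[
\ell_{\chi,y}=\lim_k\log w_k\ \in\ p\,\Oh^+(D_{n+1}(y))
\]
exists. It vanishes at $y$, it is $\Z_p$-linear in $\chi$, and it is congruent to $\log w_2$ modulo $p^3$. We put
\[
\Lambda(Y)=\{\chi\in H(Y)\mid \ell_{\chi,y}\equiv0\bmod p^3\ \mbox{ for all }y\}.
\]

\begin{prop}\label{lattice}
{\bf a} We have $p^2H(Y)\subset\Lambda(Y)$. Whether $\chi$ lies in $\Lambda(Y)$ depends only on the restrictions of $\chi$ modulo $p^2$ to the discs $D_n(y)$.\\
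{\bf b} Let $Y^+\to Y$ be the connected covering defined by the reductions modulo $p$ of all $\chi\in\Lambda(Y)$. It splits over every $D_{n+1}(y)$.\\
{\bf c} Give $Y^+$ the disc system $D_{n+1}$ formed by these sheets. Then restriction maps $\Lambda(Y)$ into $p\,\Lambda(Y^+)$.\\
{\bf d} Every abelian \'etale covering of $Y$ of exponent dividing $p^4$ splits over every $D_{n+6}(y)$.
\end{prop}

\begin{proof}
Part {\bf a} follows from the properties of $\ell_{\chi,y}$ just listed.

For {\bf b}, on $D_{n+1}(y)$ we have $w_2=\exp(\log w_2)$. Indeed, the quotient of the two sides takes its values in the roots of unity and equals $1$ at $y$. Thus $w_2$ is the $p$-th power of $\exp(p^{-1}\log w_2)$. This series converges, also for $p=2$.

For {\bf c}, write the restriction of $\chi$ as $p\chi'$ with $\chi'\in H(Y^+)$. Let $y^+$ lie over $y$. On $D_{n+2}(y^+)\cong D_{n+2}(y)$ we have $p\,\ell_{\chi',y^+}=\ell_{\chi,y}$. By the Schwarz lemma the right side is divisible by $p^4$ on this disc.

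For {\bf d}, note that $w_4\equiv1$ modulo $p^6$ on $D_{n+6}(y)$, so $w_4$ is a $p^4$-th power there.
\end{proof}

Let $\tilde Y$ be the universal pro-finite-\'etale covering of $Y$. A tilde also denotes preimages in $\tilde Y$. The primitive comparison theorem (\cite{Sch}, Theorem 5.1) says that
\[
H^i(Y,\Z/p^k)\otimes\eo\longrightarrow H^i(Y,\Oh^+/p^k)
\]
is an almost isomorphism. Passing to the limit, $H^1(\tilde Y,\hat\Oh^+)$ is killed by the maximal ideal of $\eo$ (\cite{He}, \S4).

\begin{lemma}\label{cousin}
{\bf a} Every section of $\Oh^+/p^k$ on $Y$ or on $\tilde Y$ is constant.\\
{\bf b} Let $Y=Y_1\cup Y_2$ be an affinoid covering and put $Z=Y_1\cap Y_2$. Fix $e\in p\,\Oh^+(Z)^r$, $t_0\in\eo^r$ and a point $\tilde y_0$ of $\tilde Y_{i_0}$, where $i_0\in\{1,2\}$. There are unique $f_i\in\hat\Oh^+(\tilde Y_i)^r$ with
\[
f_2-f_1=e\quad\mbox{and}\quad f_{i_0}(\tilde y_0)=t_0 .
\]
Moreover there is $c\in H(Y)\otimes\eo^r$ with $\gamma^*f_i=f_i+c(\gamma)$ for all $\gamma\in\pi_1(Y)$.
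\end{lemma}

\begin{proof}
A section on $\tilde Y$ comes from a finite level. By the comparison theorem the difference of two of its values is killed by the maximal ideal of $\eo$, so it is zero in $\eo/p^k$. This proves {\bf a}. Existence in {\bf b} follows from the Mayer--Vietoris sequence. The remaining assertions follow from {\bf a}, since the $\gamma^*f_i-f_i$ glue to a global section.
\end{proof}

We call $c$ the {\it period} of $e$. If $c$ vanishes modulo $p^k$ on the fundamental group of a finite Galois covering of $Y$, then $f_i$ modulo $p^k$ is a section on that covering over $Y_i$.

\section{Tubes and approximate curves}

\begin{defn}
A {\rm tube} over a connected smooth proper curve $X$ is given by the following data:\\
$\bullet$ a finite map $z:X\to\Pa^1$ and numbers $a<1<b$ in $|\C_p^*|$, for which we put $W=\{a\le|z|\le b\}$;\\
$\bullet$ a disc system $D_0$ on $X$ such that $|z|$ is constant on every disc meeting $W$;\\
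$\bullet$ an automorphism $\Phi(x,t)=(\varphi(x,t),\,t+u(x,t))$ of $W\times B^r$ which is the identity on $W\times0$ and satisfies
\[
\varphi(x,t)\in D_0(x),\qquad u\equiv0\bmod p^5 .
\]
The space $\Uh$ of the tube is glued from the first chart $\{|z|\le b\}\times B^r$ and the second chart $\{|z|\ge a\}\times B^r$, by identifying $(x,t)$ in the first with $\Phi(x,t)$ in the second.
\end{defn}

\begin{lemma}\label{chart}
Let $X\subset S$ be a smooth closed curve with normal bundle $N$ of rank $r$. Let $V\to X$ be \'etale with $V$ affinoid, and fix a frame of $N$ on $V$. Then $V\to X$ extends to an \'etale map from a neighbourhood of $V\times0$ in $V\times B^r$ to $S$ which induces the given frame. Two such extensions, for possibly different frames, differ by a unique germ of automorphism along $V\times0$ which fixes $V\times0$.
\end{lemma}

\begin{proof}
A section of an \'etale map over $V\times0$ extends uniquely to a small neighbourhood. This gives the last assertion. Extensions $\iota_\nu$ exist on the members $V_\nu$ of a finite affinoid covering of $V$, by Kiehl's tubular neighbourhood theorem (\cite{Ki}, Theorem 1.18).

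The transition germs induce the identity on $V$ and on the normal bundle. After rescaling $t$, they are automorphisms of $V_{\mu\nu}\times B^r$ as close to the identity as we like. Write them as $\exp\xi_{\mu\nu}$. The $\xi_{\mu\nu}$ are sections of the coherent sheaf of vector fields which vanish on $V\times0$ and whose normal component vanishes there to second order.

The \v{C}ech complex of this sheaf on $V\times B^r$ is a complex of Banach spaces, exact in positive degrees. The cocycle relation gives $\|d\xi\|\le\kappa\|\xi\|^2$ for a constant $\kappa$. By the open mapping theorem, after enlarging $\kappa$ there is a $0$-cochain $\eta$ with $\|\eta\|\le\kappa\|\xi\|$ and $\|\xi-d\eta\|\le\kappa\|\xi\|^2$. Correcting the $\iota_\nu$ by $\exp\eta_\nu$ replaces $\xi$ by a cochain of norm $O(\|\xi\|^2)$. The iteration converges, and the limits glue.
\end{proof}

\begin{prop}\label{normal}
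Let $X\subset S$ be as in the theorem of the introduction. There is a tube over a finite \'etale covering $X'$ of $X$ and an \'etale morphism $\Uh\to S$ extending $X'\to X$.
\end{prop}

\begin{proof}
By the definition of $\eB^\sharp$ and \cite{DW}, Corollary 3, some connected finite \'etale covering $X'$ has a projective semistable model on which $N$ extends to a bundle that is trivial modulo $p^6$. Choose a finite map $z$ from this model to $\Pa^1$. Lift the trivialization to sections over the affine schemes $z\ne\infty$ and $z\ne0$. These sections are frames on $\{|z|\le1\}$ and on $\{|z|\ge1\}$, and their transition matrix $A$ is congruent to $1$ modulo $p^6$. For $a$ and $b$ close to $1$ they remain frames on $\{|z|\le b\}$ and $\{|z|\ge a\}$, with $A\equiv1$ modulo $p^5$ on $W$.

For $D_0$ take the congruence classes modulo $p^s$ in a projective embedding of $X'$. For large $s$ they form a disc system, by the implicit function theorem, and $|z|$ is constant on those which meet $W$.

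Lemma \ref{chart} now gives two charts and a transition germ $\Phi$ with normal derivative $A$. Rescale $t$ by a sufficiently small constant. Then $\Phi$ and $\Phi^{-1}$ are defined on $W\times B^r$ and satisfy the required estimates. In particular both map $W\times B^r$ to itself.
\end{proof}

From now on we fix a tube over a curve $X$. Two points $(x,t)$ and $(x',t')$ of a chart are called {\it congruent modulo $p^k$} if $x'\in D_k(x)$ and $t'\equiv t$ modulo $p^k$. The map $\Phi$ restricts to an automorphism of each polydisc $D_0(x)\times B^r$. By the Schwarz lemma, congruence is therefore independent of the chart. We put
\[
U=\{t\equiv0\bmod p^{15}\}\subset\Uh,\qquad X_1=\{|z|\le1\},\qquad X_2=\{|z|\ge1\}.
\]
After rescaling $t$, this is the space in the theorem of the introduction.

\begin{defn}
Let $k\ge2$. A {\rm $k$-curve} in $U$ is a connected smooth proper curve $\Gamma$ with an \'etale covering by finitely many affinoids $\Gamma_\nu$ and morphisms $\psi_\nu:\Gamma_\nu\to U$. We require that points with the same image in $\Gamma$ have images in $U$ which are congruent modulo $p^k$. The curve {\rm passes through} $v$ if one of these images is congruent to $v$ modulo $p^k$.

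The {\rm leaf} $L(v)$ is the set of points $v'$ such that, for every $k$, some $k$-curve passes through both $v$ and $v'$.
\end{defn}

\begin{rem}
Our congruences are cofinal with those defined by any formal model of $U$. So the leaves depend only on the rigid space $U$.
\end{rem}

\section{Construction of solenoids}

Let $I=[a',b']\subset[a,b]$ be an interval with $a'<b'$ in $|\C_p^*|$. We write
\[
X_1^I=\{|z|\le b'\},\qquad X_2^I=\{|z|\ge a'\},\qquad W^I=X_1^I\cap X_2^I .
\]
Fix a point $v$ of $U$, and such an interval $I_0$ which does not contain the value of $|z|$ at $v$. Then $v=(x_0,t_0)$ lies in $X^{I_0}_{i_0}\times B^r$ for exactly one $i_0\in\{1,2\}$.

\begin{defn}
An {\rm approximation of level $n\ge0$} consists of\\
$\bullet$ an interval $I\subset I_0$ as above;\\
$\bullet$ a connected smooth proper curve $Y$ with a disc system $D_n$ and an affinoid covering $Y=Y_1\cup Y_2$, for which we put $Z=Y_1\cap Y_2$;\\
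$\bullet$ finite \'etale surjections $x_i:Y_i\to X_i^I$ with $x_i^{-1}(W^I)=Z$, which split over the discs $D_n$ of $X$, the sheets being the discs $D_n$ of $Y$;\\
$\bullet$ a point $y_0\in Y_{i_0}$ over $x_0$ and a function $\tau\in\Oh^+(Z)^r$.

Let $f_1,f_2$ and $c$ be given by lemma \ref{cousin} for $e=u(x_1,\tau)$, the value $t_0$ and a lift of $y_0$. With $m=n+15$, the following conditions are required:
\begin{enumerate}
\item[\rm(1)] $x_2=\varphi(x_1,\tau)$ on $Z$;
\item[\rm(2)] $c\in p^m\Lambda(Y)\otimes\eo^r$;
\item[\rm(3)] $f_1\equiv\tau$ modulo $p^{m-2}$ over $Z$;
\item[\rm(4)] $f_i$ is constant modulo $p^{m-3}$ on every disc $D_n(y)\subset Y_i$.
\end{enumerate}
\end{defn}

By (2), $f_i$ modulo $p^m$ is a section on $Y_i$ itself. There is an approximation of level $0$ with $I=I_0$, $Y=X$ and $\tau=0$. For it $f_i=t_0$ and $c=0$.

\begin{prop}\label{step}
For every approximation $Y$ of level $n$ there is an approximation $Y^*$ of level $n+1$ with $I^*\subset I$ and the following properties. Each $Y_i^*$ is a finite \'etale covering of the part of $Y_i$ over $X_i^{I^*}$, the point $y_0^*$ lies over $y_0$, and $f_i^*\equiv f_i$ modulo $p^{m+1}$.
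\end{prop}

\begin{proof}
{\bf I} {\it A covering.} Let $Y^+\to Y$ be the covering of proposition \ref{lattice}, with its disc system $D_{n+1}$. The chosen lift of $y_0$ gives a point $y_0^+$. By (2) and proposition \ref{lattice}\,{\bf c}, the restriction of $c$ to $\pi_1(Y^+)$ has the form
\begin{equation}\tag{5}
c=p^{m+1}\sum_j\chi_j\otimes a_j,\qquad\chi_j\in\Lambda(Y^+),\quad a_j\in\eo^r .
\end{equation}
Apply the semistable reduction theorem for finite morphisms of curves \cite{CTT} to $z\circ x_1$ on the preimage of $Z$ in $Y^+$. It gives a subinterval $I^*\subset I$ over which this preimage is a disjoint union $Z^+$ of closed annuli. Let $Y_i^+\subset Y^+$ be the preimage of $X_i^{I^*}$. By (1) we have $|z\circ x_1|=|z\circ x_2|$ on $Z$. Hence $Y^+=Y_1^+\cup Y_2^+$ and $Z^+=Y_1^+\cap Y_2^+$.

Condition (4) improves on the smaller discs. On $D_n(y)$, the quotient $(f_i-f_i(y))/p^{m-3}$ is a section of $(\Oh^+/p^3)^r$. Lemma \ref{annulus}\,{\bf b} with $j=1$ shows:
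\begin{equation}\tag{6}
f_i\mbox{ is constant modulo }p^{m-2}\mbox{ on every disc }D_{n+1}.
\end{equation}

{\bf II} {\it The normal correction.} By (5), $f_1$ modulo $p^{m+1}$ is a section on $Z^+$. Lemma \ref{annulus}\,{\bf a} gives $\tau^*\in\Oh^+(Z^+)^r$ with
\begin{equation}\tag{7}
\tau^*\equiv f_1\bmod p^{m-1}.
\end{equation}
By (3) we have $\tau^*\equiv\tau$ modulo $p^{m-2}$. The Schwarz lemma in the variable $t$, together with (1), now gives
\begin{equation}\tag{8}
\varphi(x_1,\tau^*)\in D_{n+13}(x_2),\qquad u(x_1,\tau^*)\equiv u(x_1,\tau)\bmod p^{m+3}.
\end{equation}

{\bf III} {\it The tangential correction.} Apply lemma \ref{lift} to the covering $x_2:Y_2^+\to X_2^{I^*}$. By (8) we get a morphism $\alpha:Z^+\to Z^+$ with
\[
x_2\circ\alpha=\varphi(x_1,\tau^*),\qquad\alpha(y)\in D_{n+13}(y).
\]
It maps each annulus to itself. A coordinate $w$ on an annulus is a unit on each $D_{n+1}(y)$, so $|\alpha^*w/w-1|\le|p|$. Hence $\alpha$ is an automorphism, and it maps every disc $D_{n+1}(y)$ onto itself.

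Define $Y^*$ by gluing $Y_1^*=Y_1^+$ to $Y_2^*=Y_2^+$, identifying $y\in Z^+$ in the first with $\alpha(y)$ in the second. We identify the overlap with $Z^+$ through the first piece. The curve $Y^*$ is smooth, and it is connected because $\alpha$ preserves the components of $Z^+$. As a Berkovich space it is compact. It has no boundary, since $I^*$ has nonempty interior. Thus it is proper. It inherits the disc system $D_{n+1}$, the maps $x_i$ and the point $y_0^*=y_0^+$. Condition (1) holds for $\tau^*$ by construction.

Let $f_i^*$ and $c^*$ be the solution and the period of $u(x_1,\tau^*)$ on $Y^*$.

{\bf IV} {\it Comparison of the two curves.} Let $P\to Y^+$ be the maximal abelian \'etale covering of exponent dividing $p^4$, with group $G$. By (5), $c$ modulo $p^{m+5}$ factors through $G$. So $f_i$ modulo $p^{m+5}$ is a section on $P_i=P|_{Y_i^+}$.

By proposition \ref{lattice}\,{\bf d}, $P$ splits over the discs $D_{n+7}$. Lemma \ref{lift} lifts $\alpha$ to a $G$-equivariant automorphism $\beta$ of $P|_{Z^+}$ which moves every point within its sheet over $D_{n+7}$. Gluing $P_1$ to $P_2$ by $\beta$ gives a connected $G$-covering $P^*\to Y^*$.

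Let $q\in P|_{Z^+}$ and let $\Delta$ be its sheet. By (4), the quotient $(f_2-f_2(q))/p^{m-3}$ is a section of $(\Oh^+/p^8)^r$ on $\Delta$. The point $\beta(q)$ lies in the subdisc of $\Delta$ around $q$ of relative radius $|p|^6$. Lemma \ref{annulus}\,{\bf b} gives $f_2\circ\beta\equiv f_2$ modulo $p^{m+3}$. With (8) we obtain
\[
f_2\circ\beta-f_1\equiv u(x_1,\tau^*)\bmod p^{m+3}.
\]
Thus $(f_1,f_2)$ solves the new equation modulo $p^{m+3}$ on $P^*$. Choose the lift of $y_0^*$ to $\tilde Y^*$ over the given base point of $P_{i_0}$. The differences $f_i^*-f_i$ glue to a section of $(\Oh^+/p^{m+3})^r$ on $\tilde Y^*$ which vanishes at the base point. By lemma \ref{cousin}\,{\bf a},
\begin{equation}\tag{9}
f_i^*\equiv f_i\bmod p^{m+3}.
\end{equation}
Conditions (3) and (4) for $Y^*$ follow from (7), (6) and (9).

{\bf V} {\it The new period.} Compose $\chi_j$ modulo $p^4$ with $\pi_1(Y^*)\to G$, and lift the result to $\chi_j^*\in H(Y^*)$. Modulo $p^4$, the classes $\chi_j$ and $\chi_j^*$ have the same restriction to each disc $D_{n+1}$. By proposition \ref{lattice}\,{\bf a} we get $\chi_j^*\in\Lambda(Y^*)$. By (5) and (9),
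\[
c^*-p^{m+1}\sum_j\chi_j^*\otimes a_j\ \in\ p^{m+3}H(Y^*)\otimes\eo^r\ \subset\ p^{m+1}\Lambda(Y^*)\otimes\eo^r .
\]
This is condition (2) for $Y^*$.
\end{proof}

Starting from level $0$ we obtain approximations $Y_n=Y_{1,n}\cup Y_{2,n}$ with nested intervals $I_n$ and solutions $f_{i,n}$. Choose a real number $\rho\in\bigcap I_n$. Let $X_1^\rho$ and $X_2^\rho$ be the sets of points with $|z|\le\rho$ and $|z|\ge\rho$.

Let $T_i$ be the inverse limit of the $Y_{i,n}$ over $X_i^\rho$. Over every affinoid contained in $X_i^\rho$ it is a pro-finite-\'etale covering. The sections $f_{i,n}$ modulo $p^{n+15}$ are compatible. They define a section $f_{i,\infty}$ of $(\hat\Oh^+)^r$ on each such covering, and it is congruent to $t_0$ modulo $p^{15}$. We put
\[
\Sigma_i=\{(x_i(y),f_{i,\infty}(y))\mid y\in T_i\}\subset U,\qquad\Sigma=\Sigma_1\cup\Sigma_2,
\]
where $\Sigma_i$ is taken in the $i$-th chart. Note that $v\in\Sigma$.

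\begin{lemma}\label{near}
The curve $Y_n$ is an $(n+13)$-curve in $U$. It passes through every point of $\Sigma$, and each of its points is congruent modulo $p^{n+13}$ to a point of $\Sigma$.
\end{lemma}

\begin{proof}
Lift $f_i$ modulo $p^m$ \'etale locally to $(\Oh^+)^r$, and map $Y_{i,n}$ to the $i$-th chart by $(x_i,f_i)$. By (3) and (1), on the overlap we have
\[
\Phi(x_1,f_1)\equiv\Phi(x_1,\tau)=(x_2,\tau+e)\equiv(x_2,f_2)\bmod p^{m-2}.
\]
The other assertions follow because $f_{i,\infty}\equiv f_{i,n}$ modulo $p^m$ and the transition maps of the towers are surjective over $X_i^\rho$.
\end{proof}

\section{Leaves and parallel transport}

The construction of $\Sigma$ involved many choices. The next result shows that none of them matters.

\begin{prop}\label{shadow}
Let $\Gamma$ be a $k$-curve through $v$. Then each of its points is congruent modulo $p^k$ to a point of $Y_{k-2}$, and hence to a point of $\Sigma$.
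\end{prop}

\begin{proof}
Write $(\xi_i,\theta_i)$ for the coordinates of the maps $\psi_\nu$ in the $i$-th chart. At level $n$, let $\Gamma_i$ be the part of $\Gamma$ mapping to $X_i^{I_n}\times B^r$. Fix a point $\gamma_0$ whose image is congruent to $v$. We may replace $(\Gamma,\gamma_0)$ by a pointed connected finite \'etale covering.

We claim that for $0\le n\le k-2$, after such a replacement, the $\xi_i$ lift \'etale locally on $\Gamma_i$ to maps $y_i$ into $Y_{i,n}$ with these properties:
\begin{enumerate}
\item[(i)] the disc $D_k(y_i)$ depends only on the underlying point of $\Gamma_i$, and it contains $y_0$ at $\gamma_0$;
\item[(ii)] $y_2\in D_{n+2}(y_1)$ over $\Gamma_1\cap\Gamma_2$;
\item[(iii)] $\theta_i\equiv f_i(y_i)$ modulo $p^{n+2}$.
\end{enumerate}
For $n=0$ take $y_i=\xi_i$. For $n=k-2$, property (iii) proves the proposition.

Assume the claim for some $n\le k-3$. By (i) and (4), the differences $\theta_i-f_i(y_i)$ define sections of $(\Oh^+/p^{n+3})^r$ on $\Gamma_i$. On the overlap, (iii) and (3) give $\theta_1\equiv\tau(y_1)$ modulo $p^{n+2}$. Since $u\equiv0$ modulo $p^5$, we find modulo $p^{n+3}$ that
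\[
\theta_2-\theta_1=u(\xi_1,\theta_1)\equiv u(\xi_1,\tau(y_1))\equiv f_2(y_1)-f_1(y_1)\equiv f_2(y_2)-f_1(y_1).
\]
The last step uses (ii) and (4). So the two sections glue. They vanish at $\gamma_0$, hence everywhere by lemma \ref{cousin}\,{\bf a}. Thus (iii) holds modulo $p^{n+3}$.

It follows from (3) and (1) that $\xi_2=\varphi(\xi_1,\theta_1)$ lies in $D_{n+3}(x_2(y_1))$. As $y_1$ and $y_2$ lie in the same sheet, we get $y_2\in D_{n+3}(y_1)$.

All the local maps to $Y_n$ now agree up to $D_{n+3}$. By lemma \ref{lift}, the pullbacks of $Y_n^+\to Y_n$ along them glue to a finite \'etale covering of $\Gamma$. The cocycle condition holds because all identifications are made within sheets. Replace $\Gamma$ by the pointed component of this covering determined by the sheet of $y_0^+$.

The $y_i$ then lift to $Y_n^+$. The lifts satisfy (i), and they satisfy (ii) and (iii) with $n+3$ in place of $n+2$. These properties persist on $Y_{n+1}$, because $\alpha$ moves points within $D_{n+13}$ and $f_i^*\equiv f_i$ modulo $p^{m+1}$.
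\end{proof}

\begin{theorem}\label{main}
In every tube, the leaves of $U$ have the properties {\bf a}, {\bf b} and {\bf c} stated in the introduction.
\end{theorem}

Together with proposition \ref{normal}, this proves the theorem of the introduction.

\medskip
\begin{proof}
Lemma \ref{near} gives $\Sigma\subset L(v)$. Conversely, let $(x,t)\in L(v)$ lie in the $i$-th chart, with $x\in X_i^\rho$. For each $n$, consider the finite set of points $y\in Y_{i,n}$ over $x$ with $f_{i,n}(y)\equiv t$ modulo $p^{n+2}$. It is nonempty by proposition \ref{shadow} with $k=n+2$, since by (4) we may move within a sheet to a point over $x$. These sets form an inverse system. A point of its limit shows that $(x,t)\in\Sigma_i$. Hence
\[
L(v)=\Sigma,\qquad L(v)\cap(X_i^\rho\times B^r)=\Sigma_i .
\]
Choosing $I_0$ to the right of $1$ gives {\bf b} for $X_1$, and choosing it to the left of $1$ gives {\bf b} for $X_2$. Property {\bf c} is proposition \ref{shadow}.

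The relation $v'\in L(v)$ is reflexive and symmetric by definition. If $v'$ and $v''$ lie in $L(v)=\Sigma$, then all the curves $Y_n$ pass through both, so $v''\in L(v')$. Hence the leaves form a partition. Finally, if $t_0=0$ we may take $\tau=0$ at every level, and then $\Sigma=X$.
\end{proof}

\begin{cor}\label{liouville}
{\bf a} If $v\equiv v'$ modulo $p^k$, then $L(v)$ and $L(v')$ have the same points modulo $p^k$.\\
{\bf b} Every connected proper curve in $U$ lies in a single leaf.\\
{\bf c} An analytic function on a quasicompact open set $\Omega\subset U$ is constant on every leaf contained in $\Omega$.
\end{cor}

\begin{proof}
For {\bf a}, note that a $k$-curve through $v'$ also passes through $v$. For {\bf b}, the normalization of each component is a $k$-curve for every $k$.

For {\bf c}, let $g$ be the function. We may assume $|g|\le1$. Fix $j$. For large $k$, the set $\Omega$ is a union of congruence classes modulo $p^k$, and $g$ is constant modulo $p^j$ on each class. So for large $n$ the function $g$ defines a section of $\Oh^+/p^j$ on $Y_n$. This section is constant by lemma \ref{cousin}\,{\bf a}.
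\end{proof}

\begin{cor}\label{deform}
Let $\Sh\to M$ be a smooth morphism of smooth rigid spaces. Let $X$ be a connected smooth projective curve, defined over $\oQ_p$, in one of its fibres $S$. Assume that the normal bundle $N$ of $X$ in $S$ is a quotient of a bundle $E$ in $\eB^\sharp$. This holds for example if $N$ is globally generated. Then every point in a neighbourhood of $X$ in $\Sh$ lies on a solenoid contained in a fibre of $\Sh\to M$.
\end{cor}

\begin{proof}
We may assume that $M$ is affinoid. The normal bundle $N'$ of $X$ in $\Sh$ is an extension of a trivial bundle by $N$. On a curve the map $H^1(X,E)\to H^1(X,N)$ is surjective. Hence $N'$ is a quotient of an extension $E'$ of a trivial bundle by $E$, and $E'$ lies in $\eB^\sharp$. Let $K$ be the kernel of $E'\to N'$, of rank $s$.

Cover $X$ by two affinoids on which $N'$ and $K$ are trivial and the extension $E'$ splits. Lemma \ref{chart} gives two charts of $\Sh$ with a transition map $\Phi$. Multiply both charts by $\mathbb A^s$ and glue them by
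\[
(x,t,\kappa)\longmapsto(\Phi(x,t),\,A(x)\kappa+A'(x)t),
\]
where $A$ and $A'$ are the remaining blocks of the transition matrix of $E'$. We obtain a space which is smooth over $\Sh$ and contains $X$ with normal bundle $E'$.

Apply the main theorem to this space. The resulting map $U\to\Sh$ is smooth, so its image is a neighbourhood of $X$. By corollary \ref{liouville}\,{\bf c}, each leaf maps into a fibre.
\end{proof}

We conclude with the case where a retraction onto $X$ exists. Here the leaves come from a nonlinear representation of the fundamental group.

\begin{prop}
Assume that $\varphi(x,t)=x$. Fix a point $\tilde x_0$ in the first chart of $\tilde X$. There are unique $F_i\in\hat\Oh^+(\tilde X_i)\langle s_1,\dots,s_r\rangle^r$ with
\[
F_2=F_1+u(x,F_1),\qquad F_1(\tilde x_0,s)=s .
\]
Each $F_i(\tilde x,\cdot)$ is an automorphism of $B^r$. There is a continuous right action $h$ of $\pi_1(X)$ on $B^r$ by analytic automorphisms such that $F_i(\gamma\tilde x,s)=F_i(\tilde x,h_\gamma(s))$. For $s\equiv0$ modulo $p^{15}$, the leaf through $(x_0,s)$ consists of the points $(x,F_i(\tilde x,s))$.
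\end{prop}

\begin{proof}
The proof of lemma \ref{cousin} applies to every $e\in\hat\Oh(\tilde X_1\cap\tilde X_2)^r$. It gives a linear solution operator $R$ of norm at most $|p|^{-1}$, normalized to vanish at $\tilde x_0$. We apply $R$ to power series coefficientwise. For any $g\in\eo\langle s\rangle^r$, the map $F\mapsto g+R(u(x,F_1))$ is a contraction. So there is a unique solution with initial value $g$.

Let $F$ be the solution for $g=s$. It is congruent to $s$ modulo $p^4$, so each $F_i(\tilde x,\cdot)$ is an automorphism. Put $h_\gamma(s)=F_1(\gamma\tilde x_0,s)$. Both $\gamma^*F$ and $F\circ h_\gamma$ are solutions with initial value $h_\gamma$, so they agree. This gives the action. It is continuous because $F$ modulo $p^j$ is defined on a finite covering $Y$ of $X$.

For fixed $s$, the section $F(\cdot,s)$ modulo $p^j$ makes $Y$ a $j$-curve. Hence all the points $(x,F_i(\tilde x,s))$ lie in the leaf.

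Conversely, let $\Gamma$ be a $k$-curve through $(x_0,s)$ with coordinates $(\xi,\theta_i)$. Take $k>j$ so large that $Y$ splits over the discs $D_{k-1}$ and $F$ modulo $p^j$ is constant in $\tilde x$ on the sheets. By lemma \ref{lift}, on a finite \'etale covering of $\Gamma$ the maps $\xi$ lift to local maps $y$ into $Y$ which agree up to sheets. The functions $F_i(y,\cdot)^{-1}(\theta_i)$ then glue to a global section of $(\Oh^+/p^j)^r$. It is constant, and equal to $s$ for a suitable lift of the base point. Letting $j$ grow and using the compactness of the fibres of $\tilde X\to X$, we get the reverse inclusion.
\end{proof}

\begin{rem}
An \'etale path which carries $\tilde x$ to $\tilde x'$ thus gives the isomorphism $F(\tilde x',\cdot)\circ F(\tilde x,\cdot)^{-1}$ between the transversal polydiscs. If $\Phi$ is linear in $t$, then $F$ is a trivialization of a vector bundle on $\tilde X$. By \cite{Wu}, one then recovers the parallel transport of \cite{DW}. Without a retraction, the towers built in section 3 depend on the leaf. We have not proved that a single pro-finite-\'etale covering of $U$ carries all leaves at once.
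\end{rem}

\end{document}
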